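\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\DQF}{\mathcal{D}\mathrm{QF}}
\newcommand{\PDL}{\mathcal{PDL}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\BPM}{\mathrm{BPM}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\LOG}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\coRE}{\mathsf{coRE}}
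\newcommand{\PiE}{\Pi^{\mathsf{EXP}}_2}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\Most}{\mathrm{Most}}
\newcommand{\Some}{\mathrm{Or}}
\newcommand{\Fork}{\mathrm{Fork}}

\title{Frontiers of Coherence and Tractability in Dependence Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dependence logic, a team satisfies a disjunction of dependence atoms if it can be split into parts that obey the corresponding functional dependencies. Jarmo Kontinen showed that checking this can be $\NP$-complete for three atoms. He also introduced coherence, a small-model property that is now known to coincide with first-order rewritability for quantifier-free formulas. A classification of complexity and coherence has been available only for disjunctions of two atoms, and the decidability of coherence for quantifier-free formulas has been open.

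In this paper, we classify all disjunctions of dependence atoms, with no restriction on the number or the arity of the atoms. Model checking is first-order definable, $\LOG$-complete, $\NL$-complete, equivalent to bipartite perfect matching, or $\NP$-complete, and the case can be read off from the pairs and triples of atoms. In particular, coherence is decidable for quantifier-free formulas without conjunction. We then show that with conjunction it is undecidable: $k$-coherence is $\coRE$-complete for every $k\geq 2$, and first-order rewritability is $\Sigma^0_2$-complete. Finally, we prove that propositional $k$-coherence is $\PiE$-complete under many-one reductions. This answers both questions raised by Barlag et al.
\end{abstract}

\section{Introduction}

Many properties of data, functional dependence among them, belong to a whole table and not to any one of its rows. Team semantics, which goes back to Hodges~\cite{Hodges}, accommodates such properties by evaluating formulas on sets of assignments, called \emph{teams}. Väänänen's dependence logic~\cite{Vaananen} adds to first-order logic the \emph{dependence atoms} $\dep(X,y)$, which say that the team obeys the functional dependency $X\to y$. A disjunction holds if the team can be divided among the disjuncts. Thus, even the quantifier-free fragment $\DQF$ describes partition problems for database relations.

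The complexity of these problems depends delicately on the formula. Jarmo Kontinen~\cite{Kontinen} proved that model checking is $\NL$-complete for $\dep(x,y)\lor\dep(u,v)$ and $\NP$-complete for $\dep(x,y)\lor\dep(u,v)\lor\dep(u,v)$. Two lines of work have grown out of his results.

The first looks for syntactic criteria. Durand et al.~\cite{DKRV} extended the $\NL$ upper bound to all $\DQF$-formulas of disjunction-width at most two. Fröhlich, Kolaitis, and Meier~\cite{FKM} classified the disjunctions of \emph{two} dependence atoms as first-order definable, $\LOG$-complete, or $\NL$-complete. For three or more atoms, only particular formulas and families have been understood.

The second studies a semantic criterion, also due to Kontinen. A formula is \emph{$k$-coherent} if every team that falsifies it has a falsifying subteam with at most $k$ elements. Barlag et al.~\cite{Barlag} proved that a $\DQF$-formula is first-order rewritable exactly when it is $k$-coherent for some $k$. They placed the problem of deciding $k$-coherence in $\coRE$ and asked whether it is decidable. They also showed that its propositional version is $\PiE$-complete under bounded-truth-table reductions and asked whether many-one reductions suffice.

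Our main result classifies the disjunctions of \emph{arbitrarily many} dependence atoms (Theorem~\ref{thm:main}). There are five cases: the three that occur for two atoms, equivalence to bipartite perfect matching, and $\NP$-completeness. A disjunction is coherent if and only if the left-hand sides of its atoms form a chain under inclusion. It falls into the $\NP$-complete case if and only if some three of its atoms do. The classification extends to all $\DQF$-formulas without conjunction.

The principal difficulty is that further disjuncts give a team further ways to satisfy the formula, so a hardness proof for three atoms need not survive their presence. We overcome this with a blocking theorem (Theorem~\ref{thm:blocking}). It says that, by adding rows to a team, one can in effect forbid any chosen atoms at any chosen values of their left-hand sides. All lower bounds then follow from a few gadgets with at most six rows each.

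We next show that no effective description of coherence exists once conjunction is allowed. For each $k\geq2$, deciding $k$-coherence of $\DQF$-formulas is $\coRE$-complete, and deciding first-order rewritability is $\Sigma^0_2$-complete (Theorem~\ref{thm:undecidable}). This holds over the empty vocabulary, for formulas with six dependence atoms whose model-checking problem is in $\NL$. Lastly, we answer the question about many-one reductions affirmatively (Theorem~\ref{thm:karp}).

\subparagraph*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:clauses} states the classification and proves its upper bounds. Section~\ref{sec:blocking} establishes the blocking theorem, and Section~\ref{sec:lower} derives the lower bounds. Section~\ref{sec:deciding} is devoted to deciding coherence.

\subparagraph*{Related work}
Several of our tools have relatives elsewhere. The recursive decomposition in Section~\ref{sec:clauses} resembles the simplification rules of Livshits, Kimelfeld, and Roy~\cite{LKR} for optimal repairs. Extracting forcing gadgets from minimal counterexamples is a familiar device in Ramsey theory~\cite{BEL}. The role of fan-out in separating matching problems from hard ones was studied by Feder~\cite{Feder}, and our six-row gadget uses a failure of the Helly property, as in signed satisfiability~\cite{CCHS}. The undecidability proof is in the tradition of the boundedness problem for Datalog~\cite{GMSV} and of the simulation of machines in monadic SNP with inequality~\cite{FV}.

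\section{Preliminaries}\label{sec:prelim}

All vocabularies are relational. A \emph{team} with domain $V$ is a set of assignments defined on the finite set $V$ of variables. We also call these assignments \emph{rows}. The formulas of $\DQF(\tau)$ are built with $\land$ and $\lor$ from first-order literals over $\tau$, including equalities and their negations, and from dependence atoms $\dep(X,y)$, where $X$ is a finite set of variables and $y\notin X$. We write $\dep(xz,y)$ if $X=\{x,z\}$ and $\dep(y)$ if $X=\emptyset$.

Let $\calA$ be a $\tau$-structure and $T$ a team with values in $\calA$. A literal holds in $T$ if it holds in each row. The atom $\dep(X,y)$ holds if any two rows that agree on $X$ agree on $y$. Conjunction has its usual meaning, and $\varphi_1\lor\varphi_2$ holds if $T=T_1\cup T_2$ with $\varphi_i$ holding in $T_i$. We write $T\models\varphi$ when the structure is clear or irrelevant.

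We use three standard facts~\cite{Vaananen}. Satisfaction passes to subteams (\emph{downward closure}). It depends only on the restriction of the team to the variables of the formula (\emph{locality}). A formula without dependence atoms holds in a team if and only if it holds in each row (\emph{flatness}).

\begin{definition}[Coherence, \cite{Kontinen}]
Let $k\geq1$. A formula $\varphi$ is \emph{$k$-coherent} if, in every structure, every team $T$ with $T\not\models\varphi$ has a subteam $S$ with $|S|\leq k$ and $S\not\models\varphi$. It is \emph{coherent} if it is $k$-coherent for some $k$.
\end{definition}

A formula is \emph{$\FO$-rewritable} if its satisfaction is expressed, on all structures, by a first-order sentence with an additional relation symbol for the team. The problem $\MC(\varphi)$ asks whether a given team in a given finite structure satisfies the fixed formula $\varphi$.

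\begin{theorem}[\cite{Kontinen,Barlag}]\label{thm:known}
The following hold.
\begin{enumerate}
\item A $\DQF(\tau)$-formula is coherent if and only if it is $\FO$-rewritable.
\item The set of pairs $(\varphi,k)$ such that $\varphi$ is a $k$-coherent $\DQF$-formula is in $\coRE$.
\item If $\varphi$ is a disjunction of two dependence atoms, then $\MC(\varphi)$ is in $\NL$.
\end{enumerate}
\end{theorem}

We write $\BPM$ for the problem of deciding whether a bipartite graph has a perfect matching. Hardness for $\LOG$ refers to uniform $\AC$ reductions. Hardness for $\NL$ and $\NP$ refers to logspace many-one reductions.

\section{Disjunctions of dependence atoms}\label{sec:clauses}

A \emph{clause} over $V$ is a formula
\[
\varphi=\bigvee_{i\in I}\dep(X_i,y_i),\qquad\text{where } W_i\coloneqq X_i\cup\{y_i\}\subseteq V .
\]
We refer to atoms by their indices, so repeated atoms count separately. The empty clause holds only in the empty team.

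\begin{definition}\label{def:knot}
Two atoms $i,j$ \emph{cross} if neither of $X_i,X_j$ contains the other. A set of atoms is \emph{aligned} if all its members have the same set $W_i$ of variables. Three atoms form a \emph{knot} if they can be numbered $1,2,3$ so that one of the following holds:
\begin{description}
\item[(K1)] atom $2$ crosses both atom $1$ and atom $3$;
\item[(K2)] atoms $1$ and $2$ cross, $X_1\cup X_2\subseteq X_3$, and $y_1\notin X_3$.
\end{description}
\end{definition}

A \emph{round of queries} to a problem is a logspace computation followed by parallel queries to that problem. We call a problem \emph{equivalent to $\BPM$} if $\BPM$ reduces to it in logspace and it can be decided with a constant number of rounds of queries to $\BPM$. We can now state the classification.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a clause.
\begin{enumerate}
\item If no two atoms cross, then $\varphi$ is coherent, hence $\FO$-rewritable.
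\item If there is no knot, and there are crossing pairs, all of them aligned, then $\MC(\varphi)$ is $\LOG$-complete.
\item If there is no knot and some crossing pair is not aligned, then $\MC(\varphi)$ is $\NL$-complete.
\item If there are knots, all of them aligned, then $\MC(\varphi)$ is equivalent to $\BPM$.
\item If some knot is not aligned, then $\MC(\varphi)$ is $\NP$-complete.
\end{enumerate}
In cases 2--5, the clause $\varphi$ is not coherent.
\end{theorem}

Every clause falls under exactly one case, which can be found in polynomial time.

\begin{example}
All five cases occur for three atoms.
\begin{center}
\begin{tabular}{ll}
\toprule
Clause & Model checking\\
\midrule
$\dep(x,y)\lor\dep(x,z)\lor\dep(xy,u)$ & first-order\\
$\dep(x,y)\lor\dep(y,x)\lor\dep(xy,z)$ & $\LOG$-complete\\
$\dep(x,y)\lor\dep(u,v)\lor\dep(xyuv,z)$ & $\NL$-complete\\
$\dep(yz,x)\lor\dep(xz,y)\lor\dep(xy,z)$ & equivalent to $\BPM$\\
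$\dep(x,y)\lor\dep(y,x)\lor\dep(x,y)$ & equivalent to $\BPM$\\
$\dep(x,y)\lor\dep(y,x)\lor\dep(xz,y)$ & $\NP$-complete\\
$\dep(x,y)\lor\dep(u,v)\lor\dep(xuv,z)$ & $\NP$-complete\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

A clause never compares the values of different variables. Until the end of Section~\ref{sec:lower}, we therefore assume that different variables take their values from disjoint infinite sets. The following terminology will be used throughout.

\begin{definition}[Slots and covers]
A \emph{slot} of $\varphi$ is a pair $(i,a)$, where $i\in I$ and $a$ is an assignment with domain $X_i$. The \emph{$i$-slot of a row} $r$ is $(i,r\res X_i)$. The \emph{slots of a team} are the slots of its rows.

A partial function $F$ from slots to values \emph{uses} the slots in its domain. It \emph{covers} the row $r$ \emph{through} its $i$-slot $s$ if $F(s)=r(y_i)$. It is a \emph{cover} of $T$ if it covers each row of $T$ through some slot. A set $E$ of slots \emph{suffices} for $T$ if some cover of $T$ uses only slots in $E$.
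\end{definition}

A team satisfies $\dep(X_i,y_i)$ exactly when its $y_i$-values are a function of its $X_i$-values. Hence $T\models\varphi$ if and only if $T$ has a cover.

The upper bounds rest on a decomposition of clauses whose knots are aligned.

\begin{lemma}\label{lem:decompose}
Let $\varphi$ be a non-empty clause in which every knot is aligned. Then $\varphi$ has one of the following forms, where $\beta$ is a possibly empty clause:
\begin{description}
\item[(a)] $\dep(X_i,y_i)\lor\beta$, where $X_i\subseteq X_k$ for every atom $k$ of $\beta$;
\item[(b)] $\alpha\lor\beta$, where the set $Z$ of variables of $\alpha$ satisfies $Z\subseteq X_k$ for every atom $k$ of $\beta$, and $\alpha$ is either a crossing pair or an aligned clause containing a knot.
\end{description}
\end{lemma}
\begin{proof}
If (a) fails, there are atoms $1,2$ whose left-hand sides are distinct and inclusion-minimal. These atoms cross. Put $Z=W_1\cup W_2$ and consider any other atom $k$.

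Suppose that $X_k$ does not contain $X_1\cup X_2$, say $X_2\not\subseteq X_k$. By the minimality of $X_2$, atom $k$ crosses atom $2$. So $\{1,2,k\}$ is a knot, and $W_1=W_2=W_k=Z$. Let $\alpha$ consist of $1$, $2$, and all such atoms $k$.

Suppose instead that $X_1\cup X_2\subseteq X_k$. If $y_1\notin X_k$, then $\{1,2,k\}$ is a knot, so $X_2\subseteq W_2=W_1$. As $X_2\not\subseteq X_1$, this gives $y_1\in X_2\subseteq X_k$, a contradiction. Hence $y_1\in X_k$, and symmetrically $y_2\in X_k$. Thus $Z\subseteq X_k$.
\end{proof}

A \emph{$Z$-class} of a team is a class of the equivalence relation of agreeing on $Z$.

\begin{lemma}\label{lem:evaluate}
Let $T$ be a team.
\begin{enumerate}
\item If $\varphi$ has form (a), then $T\models\varphi$ if and only if for every $X_i$-class $C$ there is a value $c$ of $y_i$ in $C$ such that $\{r\in C\mid r(y_i)\neq c\}\models\beta$.
\item If $\varphi$ has form (b), then $T\models\varphi$ if and only if the union of those $Z$-classes that falsify $\beta$ satisfies $\alpha$.
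\end{enumerate}
\end{lemma}
\begin{proof}
In form (a), different $X_i$-classes share no slots, so they can be covered independently. Each class has a single $i$-slot, and we may assume that its value occurs in the class. The rows with a different $y_i$-value must be covered through $\beta$.

In form (b), take a cover of $T$. A $Z$-class that falsifies $\beta$ has a row covered through an atom of $\alpha$. All variables of this atom lie in $Z$, so the whole class is covered through the same slot. Conversely, different $Z$-classes share no slots of $\beta$. We can therefore combine the covers of the classes that satisfy $\beta$ with a cover, through $\alpha$, of the remaining classes.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $k_0=1$ and $k_{m+1}=k_m(k_m+1)$. A clause with $m$ atoms, no two of which cross, is $k_m$-coherent.
\end{proposition}
\begin{proof}
The empty clause is $1$-coherent. A non-empty clause $\varphi$ without crossing pairs has form (a). Assume that $\beta$ is $k$-coherent and that $T\not\models\varphi$. Let $C$ be an $X_i$-class violating the condition in Lemma~\ref{lem:evaluate}. By downward closure $C\not\models\beta$, so some $S'\subseteq C$ with $|S'|\leq k$ falsifies $\beta$. For each value $c$ of $y_i$ in $S'$, choose $S_c\subseteq\{r\in C\mid r(y_i)\neq c\}$ with $|S_c|\leq k$ that falsifies $\beta$.

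The union $S$ of $S'$ and the teams $S_c$ has at most $k(k+1)$ rows. Removing from $S$ the rows with any one $y_i$-value leaves $S'$ or some $S_c$ intact. By Lemma~\ref{lem:evaluate}, we have $S\not\models\varphi$.
\end{proof}

\begin{proposition}\label{prop:upper}
The upper bounds in cases 2--5 of Theorem~\ref{thm:main} hold.
\end{proposition}
\begin{proof}
Membership in $\NP$ is clear. In cases 2--4, apply Lemmas~\ref{lem:decompose} and~\ref{lem:evaluate} recursively. Form (a) calls for polynomially many instances of $\MC(\beta)$ in parallel. Form (b) calls for parallel instances of $\MC(\beta)$ followed by one instance of $\MC(\alpha)$. So $\MC(\varphi)$ is decided with a constant number of rounds of queries to problems $\MC(\alpha)$, where each $\alpha$ is a crossing pair of $\varphi$ or, in case~4 only, a larger aligned subclause.

If $\alpha$ is aligned, restrict the team to the variables of $\alpha$. A slot can now cover any one of its rows, but never two at once. Hence the team satisfies $\alpha$ if and only if its rows can be matched to distinct slots of theirs. This reduces to $\BPM$ by adding dummy rows adjacent to all slots.

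If $\alpha$ is an aligned pair, view each row as an edge between its two slots, as in~\cite{FKM}. The edges can be matched to distinct endpoints if and only if no component has more edges than vertices. This can be tested in $\LOG$, since undirected connectivity is in $\LOG$~\cite{Reingold}. Case~2 follows.

For an arbitrary pair, $\MC(\alpha)$ is in $\NL$ by Theorem~\ref{thm:known}. Since $\NL$ is closed under complement~\cite{Immerman,Szelepcsenyi}, a constant number of rounds of queries stays within $\NL$, which gives case~3. Case~4 follows because $\BPM$ is $\NL$-hard~\cite{CSV}.
\end{proof}

\section{Blocking slots}\label{sec:blocking}

In this section, we show how to forbid the use of prescribed slots. The natural plan is to add rows that occupy a forbidden slot $s$ with a useless value. This cannot always be done literally. For instance, whatever a slot of $\dep(xz,y)$ covers, a slot of $\dep(x,y)$ can cover in its place. Such substitutions turn out to be harmless, and the next definition allows for them.

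\begin{definition}[Blocker]
Let $s=(i,a)$ be a slot of $\varphi$. The \emph{base slots} of $s$ are the slots $(j,a\res X_j)$ with $X_j\subseteq X_i$. Such a slot is a \emph{substitute} for $s$ if also $W_j\subseteq W_i$. In particular, $s$ is a substitute for itself. A \emph{blocker} for $s$ is a finite team $B$ such that
\begin{description}
\item[(B1)] some cover of $B$ uses no base slot of $s$ other than $s$;
\item[(B2)] every cover of $B$ uses a substitute for $s$.
\end{description}
The values in $B$ that do not occur in $a$ are \emph{private}.
\end{definition}

Let $T$ be a finite team and $D$ a finite set of slots that have blockers. To \emph{attach blockers for $D$} to $T$ is to form $T^+=T\cup\bigcup_{s\in D}B_s$, where $B_s$ is a blocker for $s$ whose private values have been renamed to new values that occur nowhere else.

\begin{lemma}\label{lem:attach}
Let $T^+$ be obtained from $T$ by attaching blockers for $D$.
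\begin{enumerate}
\item If $F$ is a cover of $T$ that uses no slot in $D$, then $T^+$ has a cover that uses only slots used by $F$, slots in $D$, and slots containing a new value.
\item If $F$ is a cover of $T^+$, then $T$ has a cover that uses only slots that are used by $F$ and are not in $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, restrict $F$ to the slots of $T$. For each $s\in D$, take a cover $F_s$ as in (B1) and restrict it to the slots of $B_s$. A slot of $B_s$ without private values is a base slot of $s$. So $F_s$ uses only $s$ and slots containing a private value of $B_s$. The domains of $F$ and the $F_s$ are therefore pairwise disjoint, and their union is the required cover.

For the second statement, we remove the blockers one at a time. It is enough to prove the following: if $F$ covers $T'\cup B_s$ and no private value of $B_s$ occurs in $T'$, then $T'$ has a cover whose domain is contained in that of $F$ and omits $s$. Since domains only shrink, slots removed earlier do not return.

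Write $s=(i,a)$. Apply (B2) to the restriction of $F$ to the slots through which it covers a row of $B_s$. We obtain a substitute $s'=(j,a\res X_j)$ such that $F(s')$ is the $y_j$-value of a row of $B_s$. As $W_j\subseteq W_i$, there are two cases.
\begin{itemize}
\item Suppose that $y_j\in X_i$. Then $s'\neq s$, and $F(s')$ is private or equal to $a(y_j)$. Reset $F(s')$ to $a(y_j)$. No row of $T'$ becomes uncovered, and every row with $i$-slot $s$ is now covered through $s'$.
\item Suppose that $y_j=y_i$. Then $F(s')$ is private, so no row of $T'$ is covered through $s'$. If $s'\neq s$ and $F(s)$ is defined, reset $F(s')$ to $F(s)$. Every row covered through $s$ is then covered through $s'$ as well.
\end{itemize}
In both cases, $T'$ remains covered when $s$ is deleted from the domain.
\end{proof}

\begin{lemma}\label{lem:blockers}
Every slot of every clause has a blocker.
\end{lemma}
\begin{proof}
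We use induction on $|V|$, simultaneously for all clauses $\varphi$ over $V$. If $V=\emptyset$, there are no slots. Call an atom $j$, and each of its slots, \emph{full} if $W_j=V$. Let $s=(i,a)$. Base slots and substitutes below are always those of $s$.

\medskip\noindent\emph{Case 1: $s$ is not full.}
Pick $v\in V\setminus W_i$. Define a clause $\varphi'$ over $V\setminus\{v\}$ by deleting the atoms $j$ with $y_j=v$ and replacing $X_j$ by $X_j\setminus\{v\}$ in all others. Atom $i$ is unchanged, so by induction $s$ has a blocker $B'$ with respect to $\varphi'$.

Let $D$ be the set of base slots in $\varphi'$ whose atom $j$ has $v\in X_j$ in $\varphi$. Note that $s\notin D$. Using the induction hypothesis again, attach $\varphi'$-blockers for $D$ to $B'$, and call the result $B''$. Choose a set $N$ of more than $|I|\cdot|B''|$ values for $v$. Let $B$ consist of all extensions of rows of $B''$ by a value in $N$.

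We verify (B1). By Lemma~\ref{lem:attach}(1), the team $B''$ has a $\varphi'$-cover $F'$ that uses no base slot outside $D\cup\{s\}$. For $y_j\neq v$, put
\[
F(j,b)=F'\bigl(j,b\res(X_j\setminus\{v\})\bigr)
\]
whenever the right-hand side is defined. Then $F$ covers $B$. The atom $j$ of a base slot in $\varphi$ has $X_j\subseteq X_i$, hence $v\notin X_j$. So a base slot used by $F$ is a base slot outside $D$ used by $F'$, and it must be $s$.

We verify (B2). Let $F$ cover $B$. The atoms with $y_j=v$ have $v\notin X_j$, so they account for at most $|I|\cdot|B''|$ slots of $B$. Choose $c\in N$ that $F$ assigns to none of these slots. The rows of $B$ in which $v$ has value $c$ are covered through the remaining atoms. We thus obtain a $\varphi'$-cover $F'$ of $B''$ by setting
\[
F'(j,b)=\begin{cases}F(j,b)&\text{if }v\notin X_j,\\ F(j,b\cup\{v\mapsto c\})&\text{if }v\in X_j,\end{cases}
\]
whenever the right-hand side is defined. By Lemma~\ref{lem:attach}(2) and property (B2) of $B'$, the cover $F'$ uses a substitute in $\varphi'$ that is not in $D$. The atom of this slot does not involve $v$. The slot is therefore a substitute in $\varphi$ too, and $F$ uses it.

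\medskip\noindent\emph{Case 2: $s$ is full.}
A full slot covers at most one row at a time. A product team with $n$ values for each variable has $n^{|V|}$ rows and at most $|I|\cdot n^{|V|-1}$ full slots, so the full slots do not suffice for it when $n>|I|$. Let $C$ be an inclusion-minimal finite team for which the full slots do not suffice, and pick $g\in C$. After renaming values, we may assume that $g\res X_i=a$.

Let $F_0$ be a cover of $C\setminus\{g\}$ that uses only full slots. Obtain $B_0$ from $C\setminus\{g\}$ by deleting every row that $F_0$ covers through a base slot other than $s$. Then:
\begin{description}
\item[(i)] $s$ together with the full non-base slots suffices for $B_0$;
\item[(ii)] the full non-base slots alone do not suffice for $B_0$.
\end{description}
Statement (i) is witnessed by a restriction of $F_0$. If (ii) failed, we could cover $B_0$ through full non-base slots, the deleted rows as in $F_0$, and $g$ through $s$. This would contradict the choice of $C$.

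Let $D$ consist of the slots of $B_0$ that are neither full nor base slots. They have blockers by Case~1. Attach these to $B_0$ and call the result $B$. Property (B1) follows from (i) and Lemma~\ref{lem:attach}(1). By Lemma~\ref{lem:attach}(2) and (ii), every cover of $B$ uses a base slot. As $W_i=V$, every base slot is a substitute, so (B2) holds.
\end{proof}

\begin{theorem}[Blocking theorem]\label{thm:blocking}
Fix a clause $\varphi$. Given a finite team $T$ and a set $E$ of slots of $T$, one can construct in uniform $\AC$ a team $B$ such that, for every $S\subseteq T$,
\[
S\cup B\models\varphi\quad\Longleftrightarrow\quad E\text{ suffices for }S .
\]
\end{theorem}
\begin{proof}
Let $D$ be the set of slots of $T$ outside $E$. Attach blockers for $D$ to $T$, and let $B$ be their union. The equivalence is Lemma~\ref{lem:attach} applied to $S$. Any two slots of the same atom differ by a renaming of values, so one fixed blocker per atom is enough. The construction makes a copy of it for each slot in $D$ and tags the private values with that slot.
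\end{proof}

In particular, taking for $E$ the slots of a subclause shows that adding atoms to a clause never makes model checking easier.

\section{Lower bounds}\label{sec:lower}

Select a crossing pair $\{1,2\}$ or a knot $\{1,2,3\}$ of $\varphi$, numbered as in Definition~\ref{def:knot}. We consider only slots of the selected atoms, since Theorem~\ref{thm:blocking} will forbid all others.

A variable that lies in every selected left-hand side will have one fixed value in all our teams. Deleting such variables affects neither crossing, alignment, nor conditions (K1) and (K2). We may therefore assume that \emph{no variable lies in all selected left-hand sides}. Note also that these sets are non-empty and that $X_j\not\subseteq X_2$ for every selected $j\neq2$.

\begin{definition}[Gadget]
A \emph{gadget} consists of a finite team $G$, a list of distinct $2$-slots of $G$ called \emph{ports}, and a set $E$ of other slots of $G$ called \emph{internal}. It \emph{computes} the monotone Boolean function that is true on a set $P$ of ports if and only if $E\cup P$ suffices for $G$. A \emph{wire} is a gadget that computes $p\lor q$ and whose two ports have no value in common.
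\end{definition}

Let $\All_d$ and $\Some_d$ be the conjunction and the disjunction of $d$ arguments. Let $\Most_d$ be true when at most one of its $d$ arguments is false. Thus $\Some_1=\All_1$ and $\Some_2=\Most_2$. Finally, let $\Fork(p,q,q')=p\lor(q\land q')$.

For proper subsets $A_1,\dots,A_n$ of $V$, we write $\langle A_1,\dots,A_n\rangle$ for a team with rows $r_0,\dots,r_n$ in which $r_l$ copies $r_{l-1}$ on $A_l$ and has new values elsewhere. For $l<m$, the rows $r_l$ and $r_m$ agree exactly on $A_{l+1}\cap\dots\cap A_m$.

\begin{lemma}\label{lem:wire}
There is a wire, and there are gadgets for $\All_d$ and $\Most_d$ for all $d\geq1$.
\end{lemma}
\begin{proof}
Take $\langle X_1,\dots,X_1\rangle$ with $d$ rows. Their $2$-slots are distinct because $X_2\not\subseteq X_1$, and we make them the ports. Without internal slots, this computes $\All_d$. The common $1$-slot can cover any one row but no two, so making it internal gives $\Most_d$.

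For a crossing pair, and under (K2), our assumption gives $X_1\cap X_2=\emptyset$. The gadget for $\Most_2$ is then a wire.

Under (K1), take $\langle X_1,X_2,X_3\rangle$. The ports are the $2$-slots of $r_0$ and $r_3$. They share no value, as $X_1\cap X_2\cap X_3=\emptyset$. The internal slots are the $1$-slot of $r_0,r_1$, the $2$-slot of $r_1,r_2$, and the $3$-slot of $r_2,r_3$. Since atom $2$ crosses the other two, each of these five slots belongs only to the rows named. Each internal slot can cover either of its two rows, but not both. So the three internal slots do not suffice for the four rows, and they do suffice together with either port.
\end{proof}

\begin{lemma}\label{lem:or}
If the selected atoms form a knot, then there is a gadget for $\Some_3$.
\end{lemma}
\begin{proof}
Under (K1), take $\langle X_1,X_3\rangle$. The $2$-slots of its three rows are distinct and serve as ports. The internal slots are the $1$-slot and the $3$-slot of $r_1$. The former can cover $r_0$ or $r_1$, and the latter can cover $r_1$ or $r_2$. Hence they suffice together with any one port.

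Suppose that they suffice alone. Then one of them covers two rows, and by symmetry we may assume that it is the $1$-slot. These two rows agree on $W_1$, whereas $r_0$ agrees with the other rows only within $X_1$. So they are $r_1$ and $r_2$, and $W_1\subseteq X_3$. The row $r_0$ must be covered through the $3$-slot of $r_1$, so $X_3\subseteq X_1$. This yields $W_1\subseteq X_1$, which is impossible.

Under (K2), take six rows $h_{l,c}$ with $l,c\in\{1,2,3\}$ and $l\neq c$, where
\[
h_{l,c}(v)=\begin{cases}
(v,0)&\text{if }v\in X_1,\\
(v,l)&\text{if }v\in X_3\setminus X_1,\\
(v,c)&\text{if }v=y_1,\\
(v,l,c)&\text{otherwise.}
\end{cases}
\]
This is well defined because $y_1\notin X_3$. The two rows with first index $l$ form the \emph{$l$-th pair}, and they agree exactly on $X_3$. Since $\emptyset\neq X_2\subseteq X_3\setminus X_1$, each pair has its own $2$-slot $p_l$ and its own $3$-slot. The ports are $p_1,p_2,p_3$. The internal slots are the common $1$-slot and the three $3$-slots.

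A $3$-slot can cover either row of its pair, but not both. With value $(y_1,c)$, the $1$-slot covers no row of the $c$-th pair and one row of each other pair. So the internal slots do not suffice, and they do suffice together with any port $p_c$.
\end{proof}

\begin{lemma}\label{lem:fork}
If the selected atoms are not aligned, then there is a gadget for $\Fork$.
\end{lemma}
\begin{proof}
Some selected atom $j$ crosses atom $2$ and has $W_j\neq W_2$. This is clear for a pair and under (K1). Under (K2) we take $j=1$, since $W_1=W_2$ would give $y_1\in X_2\subseteq X_3$.

If both $X_2\subseteq W_j$ and $X_j\subseteq W_2$, then crossing forces $y_j\in X_2$ and $y_2\in X_j$, and so $W_j=X_j\cup X_2=W_2$. Hence one of the two inclusions fails.

If $X_2\not\subseteq W_j$, take $\langle X_j,W_j\rangle$. The ports $p,q,q'$ are the $2$-slots of $r_0,r_1,r_2$, which are distinct. The only internal slot is the common $j$-slot. It can cover $r_0$, or it can cover $r_1$ and $r_2$ together, but it cannot cover all three. The gadget computes $p\lor(q\land q')$.

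If $X_j\not\subseteq W_2$, take $\langle X_j,W_2,X_j\rangle$. Let $p$ be the common $2$-slot of $r_1,r_2$, which can cover both rows at once. Let $q,q'$ be the $2$-slots of $r_0,r_3$; each belongs to one row only. The internal slots are the $j$-slot of $r_0,r_1$ and the $j$-slot of $r_2,r_3$. They are distinct, and each can cover either of its rows but not both. The gadget computes $(p\lor q)\land(p\lor q')$, which is $\Fork$ again.
\end{proof}

We now connect gadgets. A \emph{network} is a finite simple graph $H$ in which every vertex $u$ carries a gadget $G_u$ whose ports correspond bijectively to the edges at $u$. An orientation of $H$ is \emph{good} if the function of every $G_u$ is true on the set of edges entering $u$.

\begin{lemma}\label{lem:network}
For every network $H$ there are a team $T_H$ and a set $E_H$ of its slots such that $E_H$ suffices for $T_H$ if and only if $H$ has a good orientation. For a fixed finite set of gadgets, they can be constructed in uniform $\AC$.
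\end{lemma}
\begin{proof}
Take copies of the gadgets $G_u$ with pairwise disjoint sets of values. For each edge $e=uw$, take a copy of the wire with new values. Rename the values of its two ports so that these become the ports for $e$ in $G_u$ and $G_w$. This renaming is well defined and injective, because the two ports of the wire share no value and neither do $G_u$ and $G_w$. Call all these copies \emph{pieces}. Let $T_H$ be their union, and let $E_H$ consist of all their ports and internal slots.

We claim that the only slots shared by different pieces are the ports, each shared by one vertex gadget and one wire. Two vertex gadgets share no slot. Consider a slot of the wire for $e=uw$ that also belongs to another piece. The wire shares values with other pieces only at variables in $X_2$. Since $X_j\not\subseteq X_2$ for $j\neq2$, the slot is a $2$-slot, and all its values come from the two ports for $e$. It cannot have values from both ports, because $H$ is simple and so no other piece has values from both $G_u$ and $G_w$. Hence it is one of the ports for $e$. Different edges have different ports, which proves the claim.

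As $y_2\notin X_2$, the $y_2$-values of a wire occur in no other piece. So a port can cover rows in only one of its two pieces. Consequently, $E_H$ suffices for $T_H$ if and only if each port can be allotted to one of its pieces so that every piece has its function true on the ports it receives. A wire needs just one of its ports. By monotonicity, we may allot the other one to the vertex gadget, and we orient the edge towards that vertex. Such allotments are exactly the good orientations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case~1 and the upper bounds are Propositions~\ref{prop:chain} and~\ref{prop:upper}. By Lemma~\ref{lem:network} and Theorem~\ref{thm:blocking}, the existence of a good orientation reduces to $\MC(\varphi)$, for networks built from any finite set of available gadgets. It remains to choose the networks.

\medskip\noindent\emph{A crossing pair gives $\LOG$-hardness.}
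It is $\LOG$-hard to decide whether two distinct vertices $t_1,t_2$ of a disjoint union of paths lie in different components. This follows from the $\LOG$-completeness of deciding which of two vertices comes first on a directed path~\cite{Etessami}: append a new last vertex, cut the path after one of the two given vertices, and compare the other with the last vertex.

Discard isolated vertices. Place $\All_d$ at $t_1,t_2$ and $\Most_d$ at all other vertices, where $d$ is the degree. An orientation is good if every out-degree is at most $1$ and those of $t_1,t_2$ are $0$. A path containing at most one of $t_1,t_2$ can be oriented towards a suitable root. A path with $n$ vertices containing both has $n-1$ edges but allows total out-degree at most $n-2$. So a good orientation exists exactly when $t_1,t_2$ lie in different components.

\medskip\noindent\emph{A crossing pair gives incoherence.}
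Let $H$ be the network just described for a path with $n$ edges from $t_1$ to $t_2$. Let $B$ be given by Theorem~\ref{thm:blocking} for $T_H$ and $E_H$. Then $T_H\cup B\not\models\varphi$. If the rows of one wire are removed from $T_H$, then $E_H$ suffices for the rest: allot both ports of that wire to their vertex gadgets, and orient the two remaining subpaths towards $t_1$ and $t_2$. Every subteam of $T_H\cup B$ with fewer than $n$ rows misses some wire entirely, and hence satisfies $\varphi$. As $n$ is arbitrary, $\varphi$ is not coherent.

\medskip\noindent\emph{A knot gives $\BPM$-hardness.}
Let $H$ be a bipartite graph. We may assume that its sides have equal size and that it has no isolated vertices. We may also assume maximum degree $3$. To achieve this, replace each vertex of degree $d$ by a path $v_1w_1v_2\cdots w_{d-1}v_d$ and attach its $l$-th edge to $v_l$. A perfect matching must match the $w_l$ within this path, which leaves exactly one $v_l$, and any $v_l$ can be the one left.

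Place $\Some_d$ at the left vertices and $\Most_d$ at the right vertices. An orientation is good if and only if the edges pointing left meet every left vertex at least once and every right vertex at most once. Since the sides have equal size, this says that they form a perfect matching.

\medskip\noindent\emph{An unaligned crossing pair gives $\NL$-hardness, and an unaligned knot gives $\NP$-hardness.}
We reduce from 2-SAT and 3-SAT, respectively. We first normalize the instance in the usual way~\cite{Tovey}. Assume that no variable occurs twice in a conjunct, and duplicate all conjuncts so that each variable occurs at least twice. Replace the occurrences of each variable by distinct new variables, joined by a cycle of implications. Each variable now occurs three times and with both signs. After flipping signs, it occurs once positively and twice negatively.

Let $H$ be the incidence graph of variables and conjuncts. Place $\Some_d$ at each conjunct. Place $\Fork(p,q,q')$ at each variable, with $p$ corresponding to the positive occurrence. Read an edge pointing to a conjunct as the choice of a true literal. An orientation is good if and only if each conjunct has a chosen literal and no variable is chosen with both signs. Such an orientation exists exactly when the instance is satisfiable.
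\end{proof}

Chatterjee et al.~\cite{CGGRT} recently proved that $\BPM$ is in $\NC$. The $\mathsf P$ versus $\NP$-complete dichotomy contained in Theorem~\ref{thm:main} therefore takes a sharper form.

\begin{corollary}
For every clause $\varphi$, the problem $\MC(\varphi)$ is in $\NC$ or is $\NP$-complete.
\end{corollary}

\section{On the decidability of coherence}\label{sec:deciding}

We first observe that literals, when they occur as disjuncts, add nothing to the classification.

\begin{corollary}\label{cor:literals}
From a conjunction-free $\DQF(\tau)$-formula $\chi$, one can effectively either conclude that $\chi$ is valid or compute a clause $\varphi^\circ$ such that $\MC(\chi)$ and $\MC(\varphi^\circ)$ are $\AC$-equivalent and $\chi$ and $\varphi^\circ$ are $k$-coherent for the same $k$. Hence coherence and $k$-coherence are decidable for conjunction-free formulas.
\end{corollary}
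\begin{proof}
Write $\chi$ as a disjunction of literals and a clause $\varphi$. Let $\theta$ be the conjunction of the complementary literals. A team satisfies $\chi$ if and only if its rows satisfying $\theta$ form a team that satisfies $\varphi$. If $\theta$ is unsatisfiable, then $\chi$ is valid. Otherwise, identify the variables that $\theta$ forces to be equal. If some $y_i$ is thereby identified with a variable of $X_i$, then $\chi$ is again valid. In the remaining case, $\varphi$ becomes a clause $\varphi^\circ$, which is equivalent to $\varphi$ on teams satisfying $\theta$.

Conversely, take a team for $\varphi^\circ$, over one variable from each class, in which different variables have disjoint values. Extend its rows according to the identifications. Interpret each relation symbol by just the tuples that the positive literals of $\theta$ require. Since $\theta$ is satisfiable and the value sets are disjoint, all rows satisfy $\theta$. Both translations commute with taking subteams, which proves the first assertion.

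By Theorem~\ref{thm:main}, a clause is coherent if and only if it has no crossing pair. In that case, Proposition~\ref{prop:chain} reduces $k$-coherence to a test of the teams with at most $k_m$ rows, of which there are finitely many up to renaming.
\end{proof}

We now turn to formulas with conjunction. A \emph{two-counter machine} $M$ has states $1,\dots,n$ with $n\geq2$ and finitely many transitions $(q,\mathit{op},q')$. The operation $\mathit{op}$ increments a counter, decrements a positive counter, checks that a counter is zero, or does nothing. The machine may be nondeterministic. A \emph{run} starts in state $1$ with both counters zero. It is \emph{accepting} if it ends in state $n$, which has no outgoing transitions. It is \emph{simple} if no configuration repeats, and its \emph{length} is its number of steps.

We build a formula over the empty vocabulary with variables $z,o,p,p',y,y'$ and
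\[
\vec x=(u_1,\dots,u_n,a,b),\qquad \vec x\,'=(u'_1,\dots,u'_n,a',b').
\]
The variables $z,o$ stand for $0,1$, and $p'$ stands for the successor of $p$. Let $\mathit{state}_q(\vec x)$ be $u_q=o\land\bigwedge_{l\neq q}u_l=z$. We express the operations on the first counter by
\[
\begin{array}{ll}
\text{increment:}& a=p\land a'=p'\land b'=b,\\
\text{decrement:}& a=p'\land a'=p\land b'=b,\\
\text{zero check:}& a=z\land a'=a\land b'=b,
\end{array}
\]
those on the second counter symmetrically, and doing nothing by $a'=a\land b'=b$. There are four kinds of rows:
\begin{align*}
\mathit{start}&\coloneqq y=o\land y'=o\land \vec x\,'=\vec x\land\mathit{state}_1(\vec x)\land a=z\land b=z,\\
\mathit{copy}&\coloneqq y=o\land y'=z\land \vec x\,'=\vec x,\\
\mathit{step}&\coloneqq y=z\land y'=o\land\textstyle\bigvee_{(q,\mathit{op},q')}\bigl(\mathit{state}_q(\vec x)\land\mathit{op}\land\mathit{state}_{q'}(\vec x\,')\bigr),\\
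\mathit{stop}&\coloneqq y=z\land y'=z\land \vec x\,'=\vec x\land\mathit{state}_n(\vec x).
\end{align*}
Put $\varphi_M\coloneqq\gamma\land\delta$, where
\begin{align*}
\gamma\coloneqq{}&\lnot z=o\land\lnot p'=z\land(\mathit{start}\lor\mathit{copy}\lor\mathit{step}\lor\mathit{stop})\\
&\land\dep(z)\land\dep(o)\land\dep(p,p')\land\dep(p',p),\\
\delta\coloneqq{}&\dep(\vec x,y)\lor\dep(\vec x\,',y').
\end{align*}
The formula $\gamma$ is $2$-coherent, being a conjunction of a flat formula and dependence atoms. By Theorem~\ref{thm:known}, $\MC(\varphi_M)$ is in $\NL$.

We say that a row $r$ goes \emph{from} $r(\vec x)$ \emph{to} $r(\vec x\,')$, and that it is \emph{at} $c$ if both tuples equal $c$. A \emph{trace} of length $\ell$ in a team is a sequence $c_0,\dots,c_\ell$ such that the team has a start row at $c_0$, a copy row at each $c_l$, a step row from $c_l$ to $c_{l+1}$ for each $l<\ell$, and a stop row at $c_\ell$.

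\begin{lemma}\label{lem:trace}
A team $T$ satisfying $\gamma$ falsifies $\delta$ if and only if it has a trace.
\end{lemma}
\begin{proof}
We may assume that $T\neq\emptyset$. Write $0,1$ for the distinct constant values of $z,o$. The team satisfies $\delta$ if and only if there are functions $f,g$ such that every row $r$ satisfies $f(r(\vec x))=r(y)$ or $g(r(\vec x\,'))=r(y')$.

Suppose that such functions exist and that $c_0,\dots,c_\ell$ is a trace. Since $n\geq2$, we have $\ell\geq1$. The start row and the copy row at $c_0$ force $f(c_0)=1$. If $f(c_l)=1$, then the next step row forces $g(c_{l+1})=1$, and the copy row at $c_{l+1}$ forces $f(c_{l+1})=1$. Hence $f(c_\ell)=g(c_\ell)=1$, contradicting the stop row.

Conversely, suppose that there is no trace. Let $R$ be the least set of tuples that contains the tuple of every start row, and that contains $c'$ whenever $c\in R$ and $T$ has a copy row at $c$ and a step row from $c$ to $c'$. Put $g(c)=1$ if $c\in R$. Put $f(c)=1$ if $c\in R$ and $T$ has a copy row at $c$. Let all other values be $0$. The start, copy, and step rows are satisfied by construction. A stop row at $c$ has $f(c)=0$, since $f(c)=1$ would yield a trace.
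\end{proof}

\begin{lemma}\label{lem:runs}
For $k\geq2$, the following statements are equivalent:
\begin{enumerate}
\item The formula $\varphi_M$ is $k$-coherent.
\item The length $\ell$ of every simple accepting run of $M$ satisfies $2\ell+3\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
``1.\ $\Longrightarrow$ 2.''
Encode a simple accepting run of length $\ell$ as a team over $\mathbb N$ with one start row, $\ell+1$ copy rows, $\ell$ step rows, and one stop row. In all rows let $z=0$, $o=1$, and $p'=p+1$. This team satisfies $\gamma$ and has a trace. As the run is simple, no proper subteam has a trace. By Lemma~\ref{lem:trace}, it is a minimal team falsifying $\varphi_M$, so $2\ell+3\leq k$.

``2.\ $\Longrightarrow$ 1.''
Let $T\not\models\varphi_M$. If $T\not\models\gamma$, then at most two rows witness this. Otherwise $T$ has a trace $c_0,\dots,c_\ell$, and by taking a shortest one we may assume that its tuples are distinct.

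The pairs $(r(p),r(p'))$ with $r\in T$ form an injective partial function $\sigma$ whose range omits the value $0$ of $z$. Hence $0,\sigma(0),\sigma^2(0),\dots$ are distinct as far as they are defined. The \emph{code} of a configuration $(q,i,j)$ is the tuple with the state bits of $q$ and the entries $\sigma^i(0),\sigma^j(0)$, provided these exist.

The tuple $c_0$ codes the initial configuration. A step row that starts at the code of a configuration ends at the code of a successor configuration. This is immediate for increments, zero checks, and idle steps. For a decrement, $\sigma^i(0)$ lies in the range of $\sigma$, so $i>0$, and its only preimage is $\sigma^{i-1}(0)$. The trace therefore codes a simple accepting run of length $\ell$. Its $2\ell+3\leq k$ rows falsify $\varphi_M$ by Lemma~\ref{lem:trace}.
\end{proof}

\begin{theorem}\label{thm:undecidable}
The following hold for $\DQF$-formulas over the empty vocabulary.
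\begin{enumerate}
\item For every fixed $k\geq2$, deciding $k$-coherence is $\coRE$-complete.
\item Deciding coherence, or equivalently $\FO$-rewritability, is $\Sigma^0_2$-complete.
\item There is no computable function $h$ such that every coherent formula $\varphi$ is $h(|\varphi|)$-coherent.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:known}.

For the first statement, recall that it is $\RE$-complete to decide whether a deterministic two-counter machine has an accepting run~\cite{Minsky}. Such a run is necessarily simple. Given a machine, let $M$ perform $k$ idle steps and then simulate it. By Lemma~\ref{lem:runs}, $\varphi_M$ is $k$-coherent if and only if the given machine does not accept.

For the second statement, let $L_e$ be the $e$-th recursively enumerable set. Deciding whether $L_e$ is finite is $\Sigma^0_2$-complete~\cite{Soare}. From $e$ one can compute a deterministic two-counter machine that accepts from the counter values $(2^m,0)$ exactly when $m\in L_e$~\cite{Minsky}. Let $M$ set its first counter to $1$, double it a nondeterministically chosen number $m$ of times, and then pass control permanently to this deterministic machine.

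The machine $M$ has exactly one accepting run for each $m\in L_e$. After any loops are cut out, this run still passes control with counter value $2^m$, so its length is at least $2^m$. Hence the simple accepting runs have bounded length if and only if $L_e$ is finite. By Lemma~\ref{lem:runs}, this holds if and only if $\varphi_M$ is coherent.

Finally, a computable $h$ as in the third statement would place coherence in $\coRE$, contradicting the second statement.
\end{proof}

\subsection{The propositional case}

The formulas of propositional dependence logic $\PDL$ are built with $\land$ and $\lor$ from propositional literals and dependence atoms. They are evaluated on teams with values in $\{0,1\}$, and coherence refers to such teams. Recall that $\PiE=\mathsf{coNEXPTIME}^{\NP}$. The following proof combines two reductions of Barlag et al.~\cite{Barlag} into one; the product team is theirs.

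\begin{theorem}\label{thm:karp}
For every fixed $k\geq2$, deciding $k$-coherence of $\PDL$-formulas is $\PiE$-complete under polynomial-time many-one reductions.
\end{theorem}
\begin{proof}
Membership is proved in~\cite{Barlag}. By a result of Hannula~\cite{Hannula}, in the form used in~\cite{Barlag}, it is $\PiE$-hard to decide whether a conjunction $\varphi$ of dependence atoms entails a $\PDL$-formula $\psi$. Take new variables $q_1,\dots,q_k$, and let $\theta$ be the disjunction of $k$ copies of $\dep(q_1)\land\dots\land\dep(q_k)$. A team satisfies $\theta$ if and only if its rows have at most $k$ different restrictions to these variables. We claim that $\varphi$ entails $\psi$ if and only if $\chi\coloneqq\varphi\land(\psi\lor\theta)$ is $k$-coherent.

If $\varphi$ entails $\psi$, then $\chi$ is equivalent to the $2$-coherent formula $\varphi$. Otherwise, let $S$ satisfy $\varphi$ but not $\psi$, and let $Q$ be the team of all $2^k>k$ assignments to $q_1,\dots,q_k$. Every subteam of $S\times Q$ with at most $k$ rows satisfies $\varphi\land\theta$, hence $\chi$. However, a subteam satisfying $\theta$ is disjoint from $S\times\{t\}$ for some $t\in Q$, so its complement falsifies $\psi$. Thus $S\times Q\not\models\chi$, and $\chi$ is not $k$-coherent.
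\end{proof}

\section{Outlook}

For quantifier-free formulas without conjunction, coherence and the complexity of model checking can be read off from the syntax. With conjunction, coherence is undecidable. Two questions lie between these results:
\begin{itemize}
\item Is there an effective classification of disjunctions of conjunctions of dependence atoms? These formulas ask for a partition of a relation into parts that obey prescribed sets of functional dependencies.
\item The formulas $\varphi_M$ use equalities. Is coherence decidable for formulas built from dependence atoms alone?
\end{itemize}
It would also be interesting to know whether the doubly exponential bound in Proposition~\ref{prop:chain} can be lowered to a single exponential.

\end{document}
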